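\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
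\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fM}{{\mathfrak M}}

\title[Topology of projective spaces]{A topological characterization of
projective spaces in deformations of Hilbert schemes of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction} \label{sect:intro}

Let $X$ be an irreducible holomorphic symplectic manifold of dimension
$2n\ge 4$. We identify $\rH_2(X,\bQ)$ with $\rH^2(X,\bQ)$ by means of the
Beauville--Bogomolov form $\left(,\right)$. We say that $X$ has $\Kn$ type if it
deforms to the Hilbert scheme of $n$ points on a K3 surface.

A {\em Lagrangian plane} is a complex submanifold $\bP^n\subset X$. Let $\ell$ be
the class of one of its lines. Hassett and Tschinkel \cite{HT09} proposed that
$\left(\ell,\ell\right)$ depends only on the deformation type of $X$, and Song
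\cite{Song} conjectured a formula for this number and, in $\Kn$ type, for the
class of the plane. The following is known.
\begin{enumerate}
\item In $\Kn$ type, $\left(\ell,\ell\right)=-(n+3)/2$ and $\ell$ determines
$[\bP^n]$ when $n=2$ \cite{HTGAFA}, $n=3$ \cite{HHT}, and $n=4$ \cite{BJ}.
Each case reduces to its own Diophantine equation.
\item Using Bridgeland stability, Bakker \cite{Bakker} obtained the value
$-(n+3)/2$, and the integrality of $2\ell$, for all $n$.
\item Using derived equivalences, Oberdieck \cite{Ob} proved Song's formula
$[\bP^n]=[\exp(\ell)\sqrt{\td_X}]_n$ in $\Kn$ type when $\ell$ is primitive.
Here $[\ ]_k$ is the component in $\rH^{2k}$.
\item In generalized Kummer type, $\left(\ell,\ell\right)=-(n+1)/2$
\cite{HT10,Nanni}.
\end{enumerate}

We show that these formulas are consequences of the topology of $X$. The map
$\bP^n\ra X$ need not be holomorphic, nor an immersion.

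By a {\em cohomology projective space} we mean a closed oriented smooth manifold
$M$ with $\rH^*(M,\bZ)=\bZ[h]/(h^{n+1})$, where $\deg h=2$ and $\int_Mh^n=1$. The
{\em line class} of a continuous map $g:M\ra X$ is
$\ell=g_*(h^{n-1}\cap[M])$, so that $g^*\gamma=\left(\gamma,\ell\right)h$ for
$\gamma\in\rH^2(X)$. For $X$ of $\Kn$ type and any $\ell\in \rH^2(X,\bC)$, put
\begin{equation} \label{eqn:zl}
z_\ell=\sum_{0\le j\le n/2}t^j\,\frac{\ell^{\,n-2j}}{(n-2j)!}\,
\bigl[\sqrt{\td_X}\bigr]_{2j},
\qquad t=-\frac{2\left(\ell,\ell\right)}{n+3}.
\end{equation}

\begin{theo} \label{theo:main}
Let $X$ be of $\Kn$ type, $n\ge2$. Let $g:M\ra X$ be any continuous map from a
cohomology projective space, with line class $\ell$. Then
$$g_*[M]=z_\ell.$$
Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $g^*c_2(X)=-(n+1)h^2$;
\item[(b)] $g_*[M]$ has self-intersection $\pm(n+1)$;
\item[(c)] $\left(\ell,\ell\right)=-(n+3)/2$.
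\end{enumerate}
When they hold, $\ell$ has order two in $\rH_2(X,\bZ)/\rH^2(X,\bZ)$, and
$$g^*c(X)=(1-h^2)^{n+1},\qquad g_*[M]=\bigl[\exp(\ell)\sqrt{\td_X}\bigr]_n.$$
\end{theo}

Condition (a) holds for every immersion of $\bP^n$ that is holomorphic or totally
real. For $n=3$ and $\rho=2\ell$ the class is $(\rho^3+\rho\, c_2(X))/48$, and the
case of holomorphic embeddings is the theorem of Harvey, Hassett, and Tschinkel
\cite{HHT}. Their argument is cohomological, as is ours. We replace the
Diophantine equation by a two-term linear recurrence, which is available in all
dimensions. The only geometric example needed is the plane $C^{[n]}\subset S^{[n]}$
attached to a smooth rational curve $C$ on a K3 surface $S$, whose class we take
from \cite{Ob}.

The theorem applies in particular to Lagrangian submanifolds in the sense of real
symplectic geometry, and there it has a converse.

\begin{theo} \label{theo:symp}
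Let $X$ be of $\Kn$ type, $n\ge 2$, and let $\omega$ be a K\"ahler form on $X$.
\begin{enumerate}
\item A cohomology projective space $M$ embedded as a Lagrangian submanifold of
$(X,\omega)$ satisfies {\rm (a)--(c)}, and its total Pontryagin class is
$(1+h^2)^{n+1}$.
\item A primitive class $\ell\in\rH_2(X,\bZ)$ is the line class of a Lagrangian
embedding $\bP^n\ra(X,\omega)$ if and only if $\int_\ell\omega=0$,
$\left(\ell,\ell\right)=-(n+3)/2$, and $\ell$ has order two modulo $\rH^2(X,\bZ)$.
\end{enumerate}
The word `primitive' can be omitted when $n+3$ is not divisible by the square of
an odd prime.
\end{theo}

The other known deformation types behave in the same way, with one exception.

\begin{theo} \label{theo:other}
Let $X$ be deformation equivalent to a generalized Kummer variety, to O'Grady's
sixfold, or to O'Grady's tenfold. Let $g:M\ra X$ be a continuous map from a
cohomology projective space satisfying {\rm (a)}. Then
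$$\left(\ell,\ell\right)=-(n+1)/2,\quad -2,\quad -4,$$
respectively, unless $X$ is a sixfold of Kummer type and $\ell=0$ in
$\rH_2(X,\bQ)$. This exception occurs, with $M=\bP^3$.
\end{theo}

We do not decide which imprimitive classes arise in Theorem~\ref{theo:symp}, and
our method does not reach deformation types other than the known ones.

Section~\ref{sect:taut} sets up notation for tautological classes. In
Section~\ref{sect:der} we show that contraction with the Poisson bivector turns
certain of these classes into derivations of the cohomology ring. These
derivations yield the recurrence in Section~\ref{sect:planar}.
Theorem~\ref{theo:main} is deduced in Section~\ref{sect:main},
Theorem~\ref{theo:symp} in Section~\ref{sect:symp}, and Theorem~\ref{theo:other} in
Section~\ref{sect:other}. The case $\ell=0$ needs separate arguments, which are
postponed to Section~\ref{sect:degenerate}.

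\section{Tautological classes on Hilbert schemes} \label{sect:taut}

Cohomology has complex coefficients unless we say otherwise. Let $S$ be a
projective K3 or abelian surface with symplectic form $\sigma$, and let
$\chi=\chi(\cO_S)$. We treat two cases in parallel, writing $Y=S^{[N]}$ in both:
\begin{itemize}
\item $S$ is a K3 surface, $N=n$, and $X=Y$;
\item $S$ is abelian, $N=n+1$, and $X\subset Y$ is the fiber over $0$ of the
summation map.
\end{itemize}
Put
$$\nu=n+1-\chi,\qquad \kappa=(n+1+\chi)/2.$$
By \cite{beauville}, $\rH^2(X,\bQ)=\rH^2(S,\bQ)\oplus_\perp\bQ\delta$, where
$2\delta$ is the divisor of nonreduced subschemes and
$\left(\delta,\delta\right)=-2\nu$. In the K3 case this holds over $\bZ$. We write
\begin{equation} \label{eqn:ell}
\ell=\ell_S+\tfrac{b}{2}\delta,\qquad \left(\delta,\ell\right)=-\nu b,\qquad
\left(\ell,\ell\right)=\ell_S^2-\tfrac12\nu b^2.
\end{equation}

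In the abelian case, $(a,Z)\mapsto Z+a$ is a Galois covering $S\times X\ra Y$
whose group $\Gamma$ is the $N$-torsion of $S$. Hence
\begin{equation} \label{eqn:cover}
\rH^*(Y)=\rH^*(S)\otimes\rH^*(X)^\Gamma.
\end{equation}
The group $\Gamma$ acts trivially on $\rH^2(X)$.

Let $\cI$ be the universal ideal sheaf on $Y\times S$. We sort its Mukai vector
by holomorphic degree on $Y$:
$$\ch(\cI)\sqrt{\td_S}=\sum_{j\ge0}\frac{p_j}{j!},\qquad
p_j\in\rH^{j,*}(Y)\otimes\rH^*(S).$$
Let $r_j$ be the part of $p_j$ in $\rH^*(Y)\otimes\rH^{0,*}(S)$, and let
$r_j^0\in\rH^{j,j}(Y)$ be its component along $1\in\rH^0(S)$. Since $\cI$ has rank
one and $c_1(\cI)=0$, we have $r_0=1$, $r_1=0$, and
\begin{equation} \label{eqn:even}
r_2^0=-2c_2(\cI|_{Y\times\{s\}})\in 2\rH^4(Y,\bZ).
\end{equation}

\begin{theo}[\cite{LQW}] \label{theo:gen}
The K\"unneth components of the $p_j$ generate the ring $\rH^*(Y)$.
\end{theo}

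The component of $p_j$ along $\rH^{a,a'}(S)$ has type $(j,j+a-a')$. In
particular, all components of $p_0$, $p_1$, and $r_2$ have degree at most four.
The part of $p_0$ of degree zero on $Y$ is
$$v=(1,0,-\nu)\in\rH^0(S)\oplus\rH^2(S)\oplus\rH^4(S).$$
The Grothendieck--Riemann--Roch theorem gives
\begin{equation} \label{eqn:p1}
\int_Sp_1=\delta,\qquad \int_Sp_1\gamma=-\gamma\quad(\gamma\in\rH^{1,1}(S)),
\end{equation}
where $\delta$ and $\gamma$ on the right denote the induced classes on $Y$.

Let $\pi:Y\times S\ra Y$ be the projection. The trace and the Kodaira--Spencer map
give the standard splitting
\begin{equation} \label{eqn:split}
\cK:=\mathrm{R}\pi_*\mathrm{R}\cH om(\cI,\cI)\simeq
\cT_Y[-1]\oplus\bigl(\mathrm{R}\Gamma(\cO_S)\otimes\cO_Y\bigr),
\end{equation}
in which $\cT_Y[-1]$ is the trace-free part; see \cite[Ch.~10]{HL}. Let $\dagger$
act by $(-1)^a$ on $\rH^*(Y)\otimes\rH^{a,*}(S)$, and set
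$$\left<\alpha,\beta\right>=-\int_S\alpha^\dagger\beta\in\rH^*(Y).$$
On $\bigoplus_a\rH^{a,a}(S)$ this is the Mukai pairing. From \eqref{eqn:split} we
get
\begin{equation} \label{eqn:chT}
\ch(\cT_Y)=\chi+\sum_{i,j}\frac{(-1)^i}{i!\,j!}\left<p_i,p_j\right>.
\end{equation}

\section{Derivations of the cohomology ring} \label{sect:der}

For $k\ge0$ define
$$x_k=\frac1{k+2}\int_Sr_{k+2}\,\sigma\in\rH^{k+2,k}(Y).$$
Up to sign, $x_0$ is Beauville's symplectic form. In local holomorphic coordinates
$\zeta_i$ on $Y$, let $\iota_i$ be contraction with $\partial/\partial\zeta_i$.
Write $\iota_ix_0=\sum_j\sigma_{ij}\,d\zeta_j$, let $(\sigma^{ij})$ be the inverse
matrix, and put
$$\Lambda=\frac12\sum_{i,j}\sigma^{ji}\iota_i\iota_j.$$
This operator is globally defined and commutes with $\bar\partial$, so it acts on
$\rH^*(Y)=\bigoplus\rH^q(\Omega^p_Y)$. It satisfies
$\int(\Lambda y)y'=\int y\,\Lambda y'$. For a form $x$ of even degree, the Leibniz
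rule gives
\begin{equation} \label{eqn:comm}
[\Lambda,x]=\sum_j\xi^j\iota_j-\frac12\sum_j\iota_j(\xi^j),
\quad\text{where}\quad\iota_ix=\sum_j\sigma_{ij}\xi^j.
\end{equation}
Thus $[\Lambda,x]$ is a derivation plus multiplication by $\Lambda x$.

For $x=x_0$ the commutator is $p-N$ on $\rH^{p,q}(Y)$, so $x_0$ and $\Lambda$
generate an $\mathfrak{sl}_2$. Hence multiplication by $x_0$ is injective on
$\rH^{p,q}$ for $p<N$, and its image contains $\rH^{p,q}$ for $p>N$. This holds on
every compact K\"ahler holomorphic symplectic manifold \cite{Fujiki}, in
particular on $X$, with $n$ in place of $N$.

\begin{prop} \label{prop:vir}
For $k\ge1$ we have $[\Lambda,x_k]=R_k+\theta_k$ on $\rH^*(Y)$, where $R_k$ is a
derivation of bidegree $(k,k)$ satisfying
\begin{equation} \label{eqn:R}
R_kp_j=j\,(p_{j+k}-r_{k+1}\,p_{j-1})\qquad(j\ge1),
\end{equation}
and
\begin{equation} \label{eqn:theta}
\theta_k=-\frac12\sum_{i+j=k}\left<p_i,p_j\right>-\frac{(k+1)\chi}{2}\,r_k^0.
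\end{equation}
\end{prop}

Formulas \eqref{eqn:R} and \eqref{eqn:theta} are a form of the Virasoro operators
of Moreira, Oblomkov, Okounkov, and Pandharipande \cite{MOOP,Moreira}; see also
\cite{BLM}, and \cite{LM} for their action on cohomology rings. What we need is
their expression as commutators with $\Lambda$. The proof uses the description of
the symplectic form by Atiyah classes \cite[Ch.~10]{HL} and a commutation relation
going back to Kapranov \cite{Kap}.

\begin{proof}
Choose a finite locally free resolution $E$ of $\cI$. We work in the differential
graded algebra of smooth forms on $Y\times S$ with values in $\mathcal{E}nd(E)$.
Its differential is $[D,\ ]$, where $D=\bar\partial+d_E$. Brackets and traces are
graded, and $\sim$ means equality up to a coboundary.

Choose $(1,0)$-connections on the terms of $E$ and split them as
$\nabla_Y+\nabla_S$. Put
$$A=\tfrac{\sqrt{-1}}{2\pi}[D,\nabla_Y],\qquad
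B=\tfrac{\sqrt{-1}}{2\pi}[D,\nabla_S].$$
These are even cocycles, and $A+B$ represents the Atiyah class. They commute in
cohomology, because $[A,B]$ is a multiple of the coboundary $[D,[\nabla_Y,B]]$.
As $\ch(\cI)=\tr\exp(A+B)$, it follows that
$$p_j=\tr(A^je^B)\sqrt{\td_S},\qquad r_j=\tr(A^j).$$

Write $A=\sum_j d\zeta_j\,A_j$. The Kodaira--Spencer map sends
$\partial/\partial\zeta_j$ to $A_j$. Applying \eqref{eqn:split} to
$A^{k+1}\in\rH^{k+1}(Y,\cK\otimes\Omega_Y^{k+1})$, we find a class
$\xi\in\rH^k(Y,\cT_Y\otimes\Omega_Y^{k+1})$ with
\begin{equation} \label{eqn:xi}
\sum_j\xi^jA_j\sim A^{k+1}-\tr(A^{k+1}).
\end{equation}
The even derivation $R_k=\sum_j\xi^j\iota_j$ commutes with the differential and
with the trace. It kills $B$, and it sends $A$ to the left side of
\eqref{eqn:xi}. This proves \eqref{eqn:R}.

Next, we have
$$\iota_ix_k=\int_S\tr(A_iA^{k+1})\,\sigma.$$
For $k=0$ this says $\sigma_{ij}=-\int_S\tr(A_iA_j)\,\sigma$, since $d\zeta_j$ and
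$A_j$ are odd. For $k\ge 1$ substitute \eqref{eqn:xi}. The $\xi^j$ are odd, and
$\tr A_i\sim0$ because $r_1=0$, so
$$\iota_ix_k\sim\sum_j\sigma_{ij}\xi^j.$$
Here and below, a family indexed by $i$ is regarded as a form with values in
$\Omega^1_Y$. Thus $\xi$ is the class attached to $x_k$ in \eqref{eqn:comm}, and it
remains to compute $\sum_j\iota_j(\xi^j)$.

Let $A_L,A_R:\cK\ra\cK\otimes\Omega^1_Y[1]$ be left and right multiplication by
$A$, and put $\Phi=\sum_{a+a'=k}A_L^aA_R^{a'}$. Applying $\iota_i$ to
\eqref{eqn:xi} gives
$$\sum_j\iota_i(\xi^j)A_j\sim\Phi(A_i)-\iota_i\tr(A^{k+1}).$$
The last term lies in the second summand of \eqref{eqn:split}. So the diagonal
block of $\Phi$ on $\cT_Y[-1]$ has matrix $(\iota_i(\xi^j))$. Its diagonal block on
the second summand is multiplication by $(k+1)r_k$. Therefore
\begin{equation} \label{eqn:trace}
\tr_{\cK}\Phi=-\sum_j\iota_j(\xi^j)+(k+1)\chi\, r_k^0.
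\end{equation}

To evaluate the left side, let $\cI_1,\cI_2$ be the two pullbacks of $\cI$ to
$Y\times Y\times S$. Let $\cK'$ be the derived pushforward of
$\mathrm{R}\cH om(\cI_1,\cI_2)$ to $Y\times Y$; it restricts to $\cK$ on the
diagonal. Jets along $Y\times Y$ commute with pushforward along $S$. Hence the
Atiyah class of $\cK'$ is $A_L-A_R$, where now $A_L$ comes from $\cI_2$ and $A_R$
from $\cI_1$. Compare $\ch(\cK')=\tr\exp(A_L-A_R)$ with
Grothendieck--Riemann--Roch. Taking the part of holomorphic degrees $a'$ and $a$
on the two factors, and then restricting to the diagonal, we obtain
$$\tr_{\cK}(A_L^aA_R^{a'})=-\left<p_{a'},p_a\right>.$$
Together with \eqref{eqn:comm} and \eqref{eqn:trace}, this gives
\eqref{eqn:theta}.
\end{proof}

The case $k=1$ of \eqref{eqn:R} can be solved for $p_{j+1}$:
\begin{equation} \label{eqn:rec}
p_{j+1}=\tfrac1jR_1p_j+r_2\,p_{j-1}\qquad(j\ge1).
\end{equation}

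The next corollary starts from the observation that the class of a Lagrangian is
killed by $\Lambda$. The same observation underlies the theory of atomic
Lagrangians \cite{Beck}.

\begin{coro} \label{coro:descend}
Suppose that $z\in\rH^{N,q}(Y)$ satisfies $x_0z=x_kz=0$. Then $R_k$ induces a
derivation of $\rH^*(Y)/\Ann(z)$, and
$$\int_Y(R_ky+\theta_ky)\,z=0\quad\text{for all }y\in\rH^*(Y).$$
\end{coro}

\begin{proof}
For the $\mathfrak{sl}_2$ above, $z$ is a highest weight vector of weight zero, so
$\Lambda z=0$. Hence $(R_k+\theta_k)z=[\Lambda,x_k]z=0$. If $yz=0$ then
$$0=(R_k+\theta_k)(yz)=(R_ky)z,$$
so $R_k$ preserves $\Ann(z)$. Finally,
$\int z\,[\Lambda,x_k]y=\int(\Lambda z)x_ky-\int(x_kz)\Lambda y=0$.
\end{proof}

\section{Evaluation of planar classes} \label{sect:planar}

Let $0\ne\ell\in\rH^2(X)$. We call $z\in\rH^{2n}(X)$ {\em planar with line $\ell$}
if
\begin{itemize}
\item $\gamma z=0$ for $\gamma\in\ell^\perp\subset\rH^2(X)$;
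\item $\int_X\gamma^nz=\left(\gamma,\ell\right)^n$ for $\gamma\in\rH^2(X)$;
\item $\rH^3(X)\,z=0$ and $\dim\,\rH^4(X)\,z\le1$.
\end{itemize}
These are closed conditions on the pair $(\ell,z)$. By the projection formula,
$g_*[M]$ is planar whenever $M$ is a cohomology projective space and the line
class of $g$ is nonzero.

\begin{prop} \label{prop:planar}
Let $X$ and $Y$ be as in Section~\ref{sect:taut}. Let $z$ be planar with line
$\ell=\ell_S+\frac b2\delta$ of type $(1,1)$. Then there is a graded ring
homomorphism
$$\phi:\rH^*(Y)\ra\bC[h]/(h^{n+1})$$
with the following properties.
\begin{enumerate}
\item For $y\in\rH^{2j}(Y)$, $j\le n$, and $\gamma\in\rH^2(X)$ with
$\left(\gamma,\ell\right)=1$, we have
$\phi(y)=h^j\int_Xy\,\gamma^{n-j}z$.
\item We have $\phi(p_j)=P_jh^j$, where
$$P_0=v,\quad P_1=(0,-\ell_S,-\nu b),\quad P_{j+1}=bP_j+\lambda P_{j-1}.$$
\item The number $\lambda$ satisfies $\phi(r_2^0)=\lambda h^2$ and
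$\left(\ell,\ell\right)=-\kappa\,(b^2+4\lambda)$.
\end{enumerate}
\end{prop}

If $z=g_*[M]$, then property (1) says that $\phi=g^*$.

\begin{proof}
{\em Step 1: the quotient ring.}
The symplectic form of $X$ and its conjugate lie in $\ell^\perp$, so they kill
every Hodge component of $z$. Hence $z$ has type $(n,n)$.

In the K3 case put $\tilde z=z$. In the abelian case choose linear coordinates
$w_1,w_2$ on $S$, let $z^\Gamma$ be the average of $z$ over $\Gamma$, and use
\eqref{eqn:cover} to define
$$\tilde z=(dw_2\wedge d\bar w_1\wedge d\bar w_2)\otimes z^\Gamma
\in\rH^{N,N+1}(Y).$$
Consider the bigraded ring $Q=\rH^*(Y)/\Ann(\tilde z)$. In the abelian case
$$Q=(\bC\oplus\bC\eps)\otimes Q',\qquad Q'=\rH^*(X)^\Gamma/\Ann(z^\Gamma),$$
where $\eps$ is the image of $dw_1$. In the K3 case put $Q'=Q$ and $\eps=0$.

Let $h\in Q'$ be the image of any $\gamma\in\rH^{1,1}(X)$ with
$\left(\gamma,\ell\right)=1$. Then $h^n\ne0$ and $h^{n+1}=0$. Since $z$ is planar,
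$Q$ is spanned in degrees at most four by $1,\eps,h,\eps h,h^2$. None of these has
type $(2,0)$ or $(3,1)$, so $x_0$ and $x_1$ vanish in $Q$. By
Corollary~\ref{coro:descend}, $R_1$ acts on $Q$. Its bidegree forces
$$R_1h=a_1h^2,\qquad R_1\eps\in\bC\,\eps h$$
for some $a_1\in\bC$.

The subring generated by $h$ and $\eps$ is therefore stable under $R_1$. It
contains the components of $p_0$, $p_1$, and $r_2$, so by \eqref{eqn:rec} it
contains those of every $p_j$. By Theorem~\ref{theo:gen} it is all of $Q$. Thus
$Q'=\bC[h]/(h^{n+1})$, and the projection $\phi:\rH^*(Y)\ra Q/(\eps)=Q'$ satisfies
(1). It also follows that $x_2$ vanishes in $Q$, so $R_2$ acts on $Q$. Both $R_1$
and $R_2$ preserve $Q'$ and $(\eps)$, by their bidegrees.

\smallskip
{\em Step 2: the recurrence.}
Since $Q'$ consists of classes of type $(j,j)$, we can write
$$\phi(p_j)=P_jh^j,\qquad P_j=(\rho_j,D_j,s_j)\in\textstyle\bigoplus_a\rH^{a,a}(S),
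\qquad 0\le j\le n.$$
Then $\phi(r_j)=\rho_jh^j$. We have $P_0=v$, and \eqref{eqn:ell} and
\eqref{eqn:p1} give the stated value of $P_1$, which is nonzero. Put
$\lambda=\rho_2$. Equation \eqref{eqn:rec} becomes
$$P_{j+1}=a_1P_j+\lambda P_{j-1}\qquad(1\le j<n).$$
We claim that $R_2h=a_2h^3$ with $a_2=a_1^2+\lambda$. This is vacuous for $n=2$.
For $n\ge3$ it follows from \eqref{eqn:R} with $k=2$ and $j=1$, because
$P_3-\rho_3P_0=(a_1^2+\lambda)P_1$.

\smallskip
{\em Step 3: the action on $\eps$.}
Suppose that $S$ is abelian. On $S\times X\times S$, the sheaf $\cI$ becomes the
pullback of $\cI|_{X\times S}$ under $(a,Z,s)\mapsto(Z,s-a)$. So the image of
$p_j$ in $Q\otimes\rH^*(S)$ is
$$P_jh^j-j\,\eps h^{j-1}\,\iota(P_{j-1}),$$
where $\iota$ is contraction with $\partial/\partial w_1$ on $\rH^*(S)$. In the
identity $R_kp_1=p_{k+1}-r_{k+1}p_0$, compare coefficients of
$\iota[\pt]\in\rH^{1,2}(S)$. The last term does not contribute, and $s_0=-\nu$.
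Hence
$$R_k\eps=-(k+1)\frac{s_k}{\nu}\,\eps h^k\qquad(k=1,2).$$

\smallskip
{\em Step 4: two linear equations.}
Apply Corollary~\ref{coro:descend} to $y=h^{n-k}$ in the K3 case, and to
$y=\eps h^{n-k}$ in the abelian case. For $k=1,2$ we get
\begin{equation} \label{eqn:linear}
(n-k)a_k-\frac12\sum_{i+j=k}\left<P_i,P_j\right>=
\begin{cases}(k+1)\rho_k&\text{(K3)},\\ (k+1)s_k/\nu&\text{(abelian)}.\end{cases}
\end{equation}
We have
$$\left<P_0,P_0\right>=2\nu,\quad\left<P_0,P_1\right>=\nu b,\quad
\left<P_1,P_1\right>=\left(\ell,\ell\right)+\tfrac12\nu b^2.$$
For $k=1$, equation \eqref{eqn:linear} reads $(n-1)(a_1-b)=0$ in both cases. So
$a_1=b$, which proves (2). For $k=2$ the left side is now
$$(n-2)(b^2+\lambda)-\nu(b^2+2\lambda)-\tfrac14\nu b^2
-\tfrac12\left(\ell,\ell\right).$$
The right side is $3\lambda$ in the K3 case and $-3(b^2+\lambda)$ in the abelian
case. Substituting $\nu=n-1$ and $\nu=n+1$ respectively gives (3).
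\end{proof}

\begin{coro} \label{coro:chern}
With $t=b^2+4\lambda=-\left(\ell,\ell\right)/\kappa$, we have
$$\phi(c(Y))=(1-th^2)^{n+1}.$$
\end{coro}

\begin{proof}
The vector $u=P_1-\frac b2v$ is orthogonal to $v$, and
$\left<u,u\right>=\left(\ell,\ell\right)=-\kappa t$. The recurrence has the
solution
$$\sum_jP_j\frac{h^j}{j!}=e^{bh/2}\Bigl(v\cosh\frac{\sqrt t\,h}{2}
+\frac{2u}{\sqrt t}\sinh\frac{\sqrt t\,h}{2}\Bigr),$$
read as a power series in $t$ and $h$. By \eqref{eqn:chT},
$$\phi(\ch(\cT_Y))=\chi+\nu-2\kappa+(\nu+2\kappa)\cosh(\sqrt t\,h).$$
As $\nu+2\kappa=2n+2$, this agrees in positive degrees with
$(n+1)(e^{\sqrt th}+e^{-\sqrt th})$.
\end{proof}

\begin{rema} \label{rema:deform}
The Hodge condition in Proposition~\ref{prop:planar} is no restriction when $\ell$
is rational. Choose a rational positive two-plane in $\rH^2(S,\bQ)$ orthogonal to
$\ell_S$. By surjectivity of the period map, $S$ deforms to a surface with this
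period. That surface is projective, and $\ell_S$ has type $(1,1)$ on it. The
induced deformation of $X$ preserves its diffeomorphism type, Chern classes, and
Beauville--Bogomolov form. Note also that $c(Y)|_X=c(X)$.
\end{rema}

\section{Proof of the main theorem} \label{sect:main}

\begin{prop} \label{prop:unique}
Let $X$ be of $\Kn$ type and $0\ne\ell\in\rH^2(X,\bQ)$. Then $z_\ell$ is the only
planar class with line $\ell$. With $t$ as in \eqref{eqn:zl},
$$\int_Xz_\ell^2=(-1)^n(n+1)\,t^n.$$
\end{prop}

\begin{proof}
By Remark~\ref{rema:deform} we may apply Proposition~\ref{prop:planar}. It shows
that $\ell$ determines $\phi$ on the generators of $\rH^*(X)$, and $\phi$
determines $z$ by Poincar\'e duality. So there is at most one planar class with
line $\ell$.

The group $G=\mathrm{SO}(\rH^2(X,\bC))$ acts on $\rH^*(X)$ by graded ring
automorphisms fixing the Chern classes and the fundamental class
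\cite[\S4]{HHT}, \cite{Mark1}. The map $\ell\mapsto z_\ell$ is polynomial,
homogeneous of degree $n$, and $G$-equivariant. Let $\ell_0$ be a parallel
transport of the line class $C-\delta/2$ of $C^{[n]}\subset S^{[n]}$. It has
$t=1$, and by \cite[Thm.~1.1]{Ob} the class of this plane is transported to
$z_{\ell_0}$. So $z_{\ell_0}$ is planar. Every nonisotropic vector is a multiple
of a $G$-translate of $\ell_0$. Hence $z_\ell$ is planar for all nonisotropic
$\ell$, and then for all $\ell\neq0$ by continuity.

Finally, $\int z_\ell^2$ is a $G$-invariant homogeneous polynomial of degree $2n$,
hence a multiple of $t^n$. Its value at $\ell_0$ is
$\int c_n(\Omega^1_{\bP^n})=(-1)^n(n+1)$.
\end{proof}

The case $\ell=0$ is covered by the next statement, which is proved in
Section~\ref{sect:degenerate}.

\begin{prop} \label{prop:zero}
\leavevmode
\begin{enumerate}
\item Let $X$ be of $\Kn$ type. If $z\in\rH^{2n}(X,\bR)$ satisfies
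$\rH^2(X)\,z=0$ and $\dim\,\rH^4(X)\,z\le1$, then $z=0$.
\item Let $X$ be of $\Kn$ or generalized Kummer type, with $n\ne3$. If $M$ is a
cohomology projective space and $g:M\ra X$ has $\ell=0$ in $\rH_2(X,\bQ)$, then
$g^*c_2(X)\in4\nu\,\bZ h^2$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The formula $g_*[M]=z_\ell$ follows from Proposition~\ref{prop:unique} if
$\ell\ne0$, and from Proposition~\ref{prop:zero}(1) if $\ell=0$.

Each of (a), (b), (c) forces $\ell\ne0$. This is now clear for (b) and (c). For
(a) and $n\ne3$ it follows from Proposition~\ref{prop:zero}(2), since
$4(n-1)>n+1$. For $n=3$ the class $c_2(X)$ spans the $G$-invariants of $\rH^4(X)$
\cite[\S4]{HHT}. It therefore lies in $\Sym^2\rH^2(X)$, and $\ell=0$ would give
$g^*c_2(X)=0$.

Assume from now on that $\ell\neq0$. By Corollary~\ref{coro:chern} and
Proposition~\ref{prop:unique}, each of (a) and (c) says that $t=1$, while (b) says
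that $t=\pm1$. We have $t=b^2+4\lambda$ with $b\in\bQ$, and $\lambda\in2\bZ$ by
\eqref{eqn:even}. If $t=\pm1$, then $b$ is an integer with $b^2\equiv t\pmod 8$.
So $t=1$ and $b$ is odd.

Thus the three conditions are equivalent, and they imply that
$\ell=\ell_S+\frac b2\delta$ has order two modulo $\rH^2(X,\bZ)$. The last two
formulas are the case $t=1$ of Corollary~\ref{coro:chern} and of \eqref{eqn:zl}.
\end{proof}

\begin{rema}
The class formula uses only the cohomology of $M$ up to degree four. Let $M$ be
any closed oriented $2n$-manifold with $\rH^2(M,\bQ)=\bQ h$, $b_4(M)=1$, and
$d=\int_Mh^n\ne0$. The same proof gives $g_*[M]=d\,z_\ell$, where $\ell$ is defined
by $g^*\gamma=\left(\gamma,\ell\right)h$.
\end{rema}

\section{Lagrangian embeddings} \label{sect:symp}

Let $X$ be of $\Kn$ type. Call $\ell\in\rH_2(X,\bZ)$ {\em admissible} if it has
square $-(n+3)/2$ and order two modulo $\rH^2(X,\bZ)$.

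\begin{lemm} \label{lemm:prim}
If a prime $p$ divides an admissible class in $\rH_2(X,\bZ)$, then $p$ is odd and
$p^2$ divides $n+3$.
\end{lemm}

\begin{proof}
In \eqref{eqn:ell}, $b$ is odd and
$$\tfrac12\ell_S^2=\tfrac14(n-1)(b^2-1)-1.$$
The prime $p$ divides $\ell_S$ and $(n-1)b$. As the K3 lattice is even, $p^2$
divides the left side. The right side is odd and prime to $n-1$. So $p$ is odd and
divides $b$. Multiplying the equation by four now gives $p^2\mid n+3$.
\end{proof}

The following lemma adapts the deformation argument of \cite[\S2]{BHT}.

\begin{lemm} \label{lemm:deform}
Let $\ell$ be primitive, admissible, of type $(1,1)$, and positive on some
K\"ahler class. Let $\Delta$ be a small ball about $X$ in the space of
deformations that keep $\ell$ of type $(1,1)$. Outside a proper closed analytic
subset of $\Delta$, every fiber contains a Lagrangian plane with line class $\ell$.
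\end{lemm}

\begin{proof}
In the component of the marked moduli space containing $X$, let $\fM_\ell$ be the
locus where $\ell$ has type $(1,1)$ and is positive on some K\"ahler class. As
$\left(\ell,\ell\right)<0$, this locus is connected \cite[Cor.~5.11]{Mark2}; see
also \cite[\S2]{BHT}. Let $U\subset\fM_\ell$ be the set of manifolds containing a
Lagrangian plane with line class $\ell$. It is open by \cite{Voisin}.

The vector $2\ell\in\rH^2(X,\bZ)$ is primitive, and $\ell$ represents the unique
element of order two in the discriminant group. Monodromy acts transitively on
such vectors of a given square, by Eichler's criterion and \cite{Mark1}; see
\cite[\S3]{GHS}. So $\ell$ is a parallel transport of the line class of $C^{[n]}$,
and $U$ is nonempty.

Suppose that a small ball $\Delta\subset\fM_\ell$ meets $U$. The relative Barlet
space of $n$-cycles of class $z_\ell$ is proper over $\Delta$, because the fibers
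are K\"ahler and the volumes are locally bounded. It contains all the planes in
question. Choose an irreducible component $W$ whose planes lie over a subset of
$\Delta$ of positive measure. The smooth reduced cycles form a Zariski open subset
$W^\circ\subset W$. They are K\"ahler deformations of $\bP^n$, hence isomorphic to
$\bP^n$ \cite{KO}, and they have line class $\ell$.

A Lagrangian plane is rigid, as its normal bundle is $\Omega^1_{\bP^n}$. Hence
$\dim W=\dim\Delta$, the map $W\ra\Delta$ is surjective, and the image of
$W\setminus W^\circ$ is a proper closed analytic subset. This proves the assertion
for balls meeting $U$. It also shows that the closure of $U$ is open, hence equal
to $\fM_\ell$. So every ball meets $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:symp}]
The normal bundle of a Lagrangian submanifold is its cotangent bundle. So the
self-intersection of $M$ is, up to sign, its Euler number $n+1$, and (b) holds.
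Since $\cT_X|_M\simeq TM\otimes\bC$, the formula for $g^*c(X)$ gives the Pontryagin
class of $M$. This proves (1) and the necessity in (2).

Conversely, let $\ell$ be primitive and admissible, with $\int_\ell\omega=0$. By
the theorems of Yau and Moser we may assume that $\omega$ comes from a
hyperk\"ahler metric. Rotate the complex structure so that the holomorphic
symplectic form becomes $\omega+\sqrt{-1}\,\omega'$. The possible forms $\omega'$
fill a circle centered at the origin of a real two-plane, so we can arrange that
$\int_\ell\omega'=0$. Then $\ell$ has type $(1,1)$. Complex conjugation on $\bP^n$
changes the sign of the line class, so we may assume that $\ell$ is positive on
some K\"ahler class.

Take $\Delta$ as in Lemma~\ref{lemm:deform}; its complex dimension is $20$.
Consider the periods
$$[\omega]+\sqrt{-1}\,\beta,\qquad\beta\in\{[\omega],\ell\}^\perp\subset\rH^2(X,\bR),
\qquad\left(\beta,\beta\right)=\left(\omega,\omega\right),$$
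with $\beta$ near $[\omega']$. They form a connected totally real submanifold
$T\subset\Delta$ of real dimension $20$, which lies in no proper analytic subset.
So some fiber over $T$ contains a Lagrangian plane with line class $\ell$. This
plane is Lagrangian for the real part of the holomorphic symplectic form. Along a
path in $T$ these real parts are symplectic forms in the fixed class $[\omega]$,
and Moser's theorem carries the plane to a Lagrangian submanifold of $(X,\omega)$.

The last assertion of the theorem follows from Lemma~\ref{lemm:prim}.
\end{proof}

\begin{rema}
Projective spaces over the other division algebras have no Lagrangian embedding in
$(X,\omega)$. A quaternionic projective space or the Cayley plane would be
rationally null-homologous by Proposition~\ref{prop:zero}(1), although its Euler
number is nonzero. On a Lagrangian $\bR\bP^{2n}$ the class $w_2(X)=0$ would
restrict to $w_1(\bR\bP^{2n})^2\ne0$.
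\end{rema}

\section{Other deformation types} \label{sect:other}

\begin{proof}[Proof of Theorem~\ref{theo:other}]
Let $X$ be of Kummer type. If $\ell\ne0$, then Corollary~\ref{coro:chern} and (a)
give $t=1$, that is, $\left(\ell,\ell\right)=-(n+1)/2$. If $\ell=0$ and $n\ne3$,
then (a) contradicts Proposition~\ref{prop:zero}(2). The exception is constructed
in Example~\ref{exam:kummer}.

For O'Grady's manifolds, let $\mathfrak q\in\Sym^2\rH^2(X,\bQ)$ be the dual of the
Beauville--Bogomolov form, so that $g^*\mathfrak q=\left(\ell,\ell\right)h^2$. By
Beckmann and Song \cite[\S2]{BS},
$$c_2(X)=\frac{24\,r_X}{b_2(X)+2n-2}\,\mathfrak q,$$
where $(r_X,b_2(X))$ is $(1,8)$ for the sixfold and $(2,24)$ for the tenfold. Thus
$c_2(X)$ equals $2\mathfrak q$ or $\frac32\mathfrak q$, and (a) gives
$\left(\ell,\ell\right)=-2$ or $-4$.
\end{proof}

\begin{exam} \label{exam:kummer}
Let $X\subset S^{[4]}$ be the generalized Kummer sixfold. Let $F\subset X$
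parametrize the subschemes supported at $0$, and let $V$ be the tautological
bundle of rank four on $F$. The space $F$ is homotopy equivalent to
$(\bC^2)^{[4]}$. It is simply connected with $b_2=1$ and $b_4=2$, and its integral
cohomology is torsion free and generated by the Chern classes of $V$
\cite{ES,LS}. So $c_1(V)^2$ and $c_2(V)$ form a basis of $\rH^4(F,\bZ)$.

By Whitehead's exact sequence, a class in $\rH_4(F,\bZ)$ is spherical as soon as
$c_1(V)^2$ vanishes on it. Hence there is a map $S^4\ra F$ on which $c_2(V)$ has
degree $-2$. On $F\times S$ we have $\ch(\cI)=1-\ch(V)[\pt]$, so
\eqref{eqn:chT} gives $\ch(\cT_Y)|_F=\ch(V)+\ch(V^\vee)$. Thus $c_2(X)$ has degree
$-4$ on the sphere. The twistor fibration $\bP^3\ra S^4$ pulls a generator back to
$h^2$. Composing, we obtain $g:\bP^3\ra X$ with $\ell=0$ and $g^*c_2(X)=-4h^2$.
\end{exam}

\section{Analysis of the degenerate case} \label{sect:degenerate}

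\begin{proof}[Proof of Proposition~\ref{prop:zero}(1)]
We may take $X=S^{[n]}$. As before, $z$ has type $(n,n)$. The ring
$Q=\rH^*(X)/\Ann(z)$ vanishes in degree two. In degree four it is a real Hodge
structure of dimension at most one, hence of type $(2,2)$. So $x_0$, $x_1$, and
$p_1$ vanish in $Q$, while $p_0$ becomes $v$ and $r_2$ becomes $r_2^0$.

Let $\rho_j\in Q$ be the image of $r_j^0$; thus $\rho_0=1$ and $\rho_1=0$. By
Corollary~\ref{coro:descend}, \eqref{eqn:rec}, and induction, $p_j$ maps to
$\rho_jv$ for all $j$. Hence $Q$ is generated by $\rho_2,\rho_3,\ldots$, and every
$x_k$ vanishes in $Q$.

Let $\mathcal F=\bR[\tau_2,\tau_3,\ldots]$, where $\tau_j$ has weight $j$, and
write $\partial_j=\partial/\partial\tau_j$. All indices below are at least two.
Formulas \eqref{eqn:R} and \eqref{eqn:theta} show that, under
$\tau_j\mapsto\rho_j$, the operator $R_k+\theta_k$ is induced by
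$$\cL_k=\sum_jj\tau_{j+k}\partial_j-\sum_{j\ge3}j\tau_{k+1}\tau_{j-1}\partial_j
-\nu\sum_{i+j=k}\tau_i\tau_j-(2\nu+k+1)\tau_k.$$
By Corollary~\ref{coro:descend}, integration against $z$ vanishes on the image of
each $\cL_k$. It therefore suffices to show that
$$\cH=\sum_kk\,\cL_k\,\partial_k$$
is surjective on the part $\mathcal F_n$ of weight $n$. (This way of combining
Virasoro operators is borrowed from the Calogero--Sutherland model \cite{AMOS}.)

Give $\mathcal F$ the positive definite inner product in which $1$ is a unit
vector and $\tau_j$ has adjoint $(j/\nu)\partial_j$. Put
$$J=\sum_{j,k}jk\,\tau_{j+k}\partial_j\partial_k,\qquad
U=\sum_kk\,\tau_{k+1}\partial_k.$$
The adjoints are
$$J^*=\nu\sum_{i,j}(i+j)\,\tau_i\tau_j\partial_{i+j},\qquad
U^*=\sum_{j\ge3}j\,\tau_{j-1}\partial_j,$$
and
$$U^*U=\sum_{j\ge3,\,k}jk\,\tau_{k+1}\tau_{j-1}\partial_j\partial_k
+\sum_kk(k+1)\,\tau_k\partial_k.$$
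So on $\mathcal F_n$ we have
$$\cH=J-J^*-U^*U-2\nu n.$$
The symmetric part of $\cH$ is negative definite, and hence $\cH$ is invertible.
Thus $\int yz=0$ for all $y\in\rH^{2n}(X)$, and $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}(2)]
We may take $X\subset Y$ as in Section~\ref{sect:taut}. Let
$\fa\subset\rH^*(Y)$ be the ideal generated by $\rH^1(Y)$ and $\rH^2(Y)$. It is
killed by $g^*$.

Put $m=\lfloor n/2\rfloor$. Since $n\ne3$, we have $3m>n$. So
$x_1^m|_X\in\rH^{3m,m}(X)$ is divisible by the symplectic form, and therefore
$x_1^m\in\fa$. (In the abelian case, average over $\Gamma$ and use
\eqref{eqn:cover}.)

We have $\Lambda\delta=0$, so by \eqref{eqn:comm} the operator
$\partial=[\Lambda,\delta]$ is a derivation. It has bidegree $(-1,1)$ and is thus
nilpotent. The ring automorphisms $\exp(s\partial)$ preserve degrees, hence
preserve $\fa$. It follows that the $m$th power of $g^*\exp(s\partial)x_1$
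vanishes. This class is a multiple of $h^2$ and $2m\le n$, so it is zero for all
$s$. In particular $g^*(\partial x_1)=0$. By the Jacobi identity, \eqref{eqn:p1},
and \eqref{eqn:R},
$$\partial x_1=[[\Lambda,\delta],x_1]=[[\Lambda,x_1],\delta]=R_1\delta
=\int_S(p_2-r_2p_0).$$
Modulo $\fa$ we have $p_0\equiv v$ and $r_2\equiv r_2^0$. Hence
$$g^*\int_Sp_2=-\nu\,g^*r_2^0.$$

The class $\left<p_1,p_1\right>$ has degree four and is a sum of products of
classes of positive degree, so it lies in $\fa$. Now \eqref{eqn:chT} gives
$$-c_2(Y)=\ch_2(\cT_Y)\equiv\left<v,p_2\right>=\nu r_2^0-\int_Sp_2\pmod{\fa}.$$
Therefore $g^*c_2(X)=-2\nu\,g^*r_2^0$, which lies in $4\nu\,\bZ h^2$ by
\eqref{eqn:even}.
\end{proof}

\end{document}
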